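\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bx}{\mathbin{\square}}
\newcommand{\pl}{p_{2\to2}}

\title{The uniqueness threshold of product graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compare two thresholds for bond percolation on Cartesian products of infinite quasi-transitive graphs: the uniqueness threshold $p_u$, and the threshold $\pl\le p_u$ at which the two-point function stops being a bounded operator on $\ell^2$. Hutchcroft asked whether they coincide for nonamenable products, and Hutchcroft and Pan proved that they do for the product of a regular tree with an infinite amenable Cayley graph. Our main result answers the question in the negative: the ratio $p_u/\pl$ can be arbitrarily large for a product of two quasi-transitive trees.

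We also show that equality holds asymptotically in high dimension. For a product of $t$ graphs from a fixed finite family, both thresholds are $(1+o(1))/\lambda$ as $t\to\infty$, where $\lambda$ is the norm of the adjacency operator.
\end{abstract}

\section{Introduction}
\subsection{Background and motivation}
In 1990, Grimmett and Newman \cite{GN} found that percolation on the product of $\Z$ with a regular tree of large degree has two phase transitions. At the first, infinitely many infinite clusters appear, and at the second they merge into one. To describe this in general, let $G$ be an infinite, connected, locally finite graph, and let $G_p$ be its random subgraph in which each edge is \emph{open} with probability $p$, independently of the others. The components of $G_p$ are called \emph{clusters}. The \emph{critical probability} $p_c(G)$ is the infimum of those $p$ for which there is almost surely an infinite cluster, and the \emph{uniqueness threshold} $p_u(G)$ is the infimum of those $p$ for which there is almost surely exactly one. Following Benjamini and Schramm \cite{BS}, one usually takes $G$ to be \emph{quasi-transitive}, meaning that its automorphism group has finitely many orbits on the vertices. See \cite{G,LP} for background.

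Lower bounds on $p_u$ often come from an operator estimate. Let $\tau_p(u,v)$ be the probability that $u$ and $v$ lie in the same cluster, and let $T_p$ be the matrix with these entries. Hutchcroft \cite{H19} introduced the \emph{$L^2$ boundedness threshold}
\[
\pl(G)=\sup\left\{p\colon T_p\text{ is a bounded operator on }\ell^2(V(G))\right\}.
\]
Writing $\lambda(G)$ for the $\ell^2$ operator norm of the adjacency matrix, we have
\begin{equation}\label{eq:basic}
\frac1{\lambda(G)}\le \pl(G)\le p_u(G).
\end{equation}
Percolation below $\pl$ is well understood \cite{H20}, and a recent preprint \cite{OAI} obtains the Benjamini--Schramm conjecture, that $p_c<p_u$ for nonamenable quasi-transitive graphs, in the stronger form $p_c<\pl$. One would therefore like to know when $\pl$ is the whole story, that is, when $\pl=p_u$.

On a nonamenable graph there is never a unique infinite cluster at $\pl$ \cite{H19}. Hence $\pl<p_u$ whenever there is uniqueness at $p_u$, as happens for trees and for tessellations of the hyperbolic plane. Products do not have this obstruction. The \emph{Cartesian product} $X\bx Y$ has vertex set $V(X)\times V(Y)$, and two pairs are adjacent when they agree in one coordinate and are adjacent in the other. Extending a result of Schonmann \cite{S}, Peres \cite{P} proved that there is no uniqueness at $p_u$ on \emph{nonamenable products}, that is, on products of two infinite quasi-transitive graphs, one of which has a nonamenable automorphism group. Hutchcroft \cite[Question 6.5 and the discussion following it]{H19} asked under which conditions $p_u=\pl$, and named nonamenable products as a class for which this might hold. Hutchcroft and Pan \cite{HP} then proved the equality for the product of a regular tree of degree at least three with an infinite amenable Cayley graph.

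\subsection{Main results}
Our main result is that nonamenable products need not satisfy $p_u=\pl$, even up to a constant factor.

\begin{theorem}\label{th:gap}
For every $K\ge1$ there exist infinite quasi-transitive trees $X$ and $Y$, both with nonamenable automorphism groups, such that
\[
p_u(X\bx Y)\ge K\cdot\pl(X\bx Y).
\]
\end{theorem}

Each of the two trees is the universal cover of a finite graph. By Peres' theorem, $X\bx Y$ has no uniqueness at $p_u$, and in particular $p_u(X\bx Y)<1$.

In the other direction, once the base graphs are fixed and the number of factors grows, both inequalities in \eqref{eq:basic} become tight.

\begin{theorem}\label{th:high}
Let $\cG$ be a finite family of infinite, connected, locally finite, quasi-transitive graphs. Let $G=G^{(1)}\bx\cdots\bx G^{(t)}$, where $G^{(i)}\in\cG$ for every $i$, and let $\lambda=\lambda(G)=\sum_{i=1}^t\lambda(G^{(i)})$. Then, as $t\to\infty$,
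\[
p_u(G)=\frac{1+o(1)}{\lambda}\qquad\text{and}\qquad \pl(G)=\frac{1+o(1)}{\lambda}.
\]
\end{theorem}

For example, the product of $t$ copies of the $k$-regular tree has $p_u=\frac{1+o(1)}{2t\sqrt{k-1}}$. No regularity or unimodularity is assumed, so Theorem \ref{th:high} also applies to the trees from Theorem \ref{th:gap}.

\subsection{Comparison with previous results}
The proof of equality in \cite{HP} relies on the radial symmetry of the regular tree. Theorem \ref{th:gap} shows that the product structure alone does not give equality. Its proof has to establish non-uniqueness in a range where $T_p$ is unbounded, and for this we count self-avoiding walks. This is in the spirit of Schramm's lower bound on $p_u$ in terms of the number of simple cycles (see \cite{L}).

In high dimension, the lower bound $p_u\ge1/\lambda$ goes back to \cite{BS}. H\"aggstr\"om, Peres and Schonmann \cite{HPS} proved that a product of $t$ infinite connected graphs of bounded degree has $p_u\le p_c(\Z^t)$, and $p_c(\Z^t)=\frac{1+o(1)}{2t}$ by a theorem of Kesten \cite{K}. For powers of the $k$-regular tree these two bounds differ by a factor of $\sqrt{k-1}$, and Theorem \ref{th:high} shows that the lower one is correct. For finite graphs, Christoph, Morawski and Wigderson \cite{CMW} recently showed that components of order $\Omega(\lambda)$ appear at $p=1/\lambda$; we do not use their result. From the work of Diskin, Erde, Kang and Krivelevich \cite{DEKK} on products of finite graphs we take the technique of placing a small set of vertices in pairwise disjoint projections, so that their clusters can be grown independently.

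\subsection{Structure of the paper}
Section \ref{s:prelim} fixes notation and lists the results that we quote. Theorem \ref{th:gap} is proved in Section \ref{s:gap}, and Theorem \ref{th:high} in Section \ref{s:high}; the two sections can be read independently. Section \ref{s:disc} contains some remarks and open questions.

\section{Preliminaries}\label{s:prelim}
\subsection{Notation and terminology}
We write $d_G$ for the graph distance in $G$, and $C_u(G_p)$ for the vertex set of the cluster of $u$. A \emph{path} has no repeated vertices, whereas a \emph{walk} may have them. A \emph{projection} of a product graph is a subgraph obtained by fixing the values of some of the coordinates. We let $[m]=\{1,\ldots,m\}$ and $\mathbb N=\{0,1,\ldots\}$.

Note that $\lambda(X\bx Y)=\lambda(X)+\lambda(Y)$: one inequality is the triangle inequality, and the other follows by testing on product functions. Every infinite, connected, locally finite, quasi-transitive graph contains a two-way infinite path, and so has $\lambda\ge2$.

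\subsection{Preliminary lemmas}
We use the Harris inequality and the van den Berg--Kesten (BK) inequality \cite[Chapter 2]{G}. The first says that increasing events are positively correlated. We need the second in the following form: given families of finite paths $\mathcal P_1,\ldots,\mathcal P_n$, the probability that there are edge-disjoint open paths $P_i\in\mathcal P_i$ is at most $\prod_i\mathbb P[\text{some path in $\mathcal P_i$ is open}]$.

The next characterisation of $p_u$ is due to Lyons and Schramm \cite{LS} in the unimodular case, and to Tang \cite{T} in general.

\begin{thm}[\cite{LS,T}]\label{th:lro}
If $G$ is infinite, connected, locally finite and quasi-transitive, then
$p_u(G)=\inf\{p\colon\inf_{u,v}\tau_p(u,v)>0\}$.
\end{thm}

Applying $T_p$ to the indicator function of a vertex $u$ gives
\begin{equation}\label{eq:bubble}
\sum_v\tau_p(u,v)^2\le\|T_p\|^2.
\end{equation}
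Together with Theorem \ref{th:lro}, this proves the second inequality in \eqref{eq:basic}. The first holds because $T_p\le\sum_{n\ge0}(pA)^n$ entrywise, where $A$ is the adjacency matrix.

In Section \ref{s:high} we also need a special case of the uniqueness theorem for amenable graphs, and a bound for oriented percolation.

\begin{thm}[\cite{BK,GKN}]\label{th:unique}
Let $F$ be a finite connected graph and let $n\ge1$. For every $p$, almost surely $(F\bx\Z^n)_p$ has at most one infinite cluster.
\end{thm}

\begin{thm}[\cite{Li}]\label{th:oriented}
Retain each point of $\mathbb N^2$ independently with probability $4/5$. With positive probability there is an infinite path of retained points which starts at the origin and has all its steps in $\{(1,0),(0,1)\}$.
\end{thm}

\section{Products of two trees}\label{s:gap}
We first outline the argument. Take two trees whose vertices are coloured with $m$ colours, and suppose that a walk in their product could only move in both trees at once, with the two colours agreeing at all times. The sum in \eqref{eq:bubble} counts each route twice, so it gains a factor of $m$ from the choice of colours for every two steps. A self-avoiding walk which returns to its starting point in the second tree gains much less. Its steps cancel in pairs in each of the trees, and two steps cannot cancel each other in both, since an edge would then be repeated. In this way colours are shared by groups of at least four steps. The gap in Theorem \ref{th:gap} comes from the difference between $m^{1/2}$ and $m^{1/4}$.

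A Cartesian product has no built-in rule that colours must agree. In Section \ref{s:constr} we create one by subdividing the edges of the first tree and attaching finite trees to both. A long path of colour $k$ in $X$ can then be crossed with the help of a finite tree of colour $j$ in $Y$ if $j=k$, and is very unlikely to be crossed otherwise. We prove the first assertion in Section \ref{s:lower}, and the second, in a form that covers all possible routes, in Section \ref{s:nodes}. The counting argument is in Section \ref{s:count}, and Section \ref{s:proof} completes the proof.

\subsection{The construction}\label{s:constr}
Fix $K\ge1$ and an integer $m\ge(512K^3)^4$. Let $N\ge m^2$ be an integer which is large in terms of $K$ and $m$, and set
\[
w=\frac{8}{\sqrt{mN}}\le\frac12,\qquad W=4K^3w.
\]
The last parameter, $q$, is large in terms of all of these. In this section asymptotic notation refers to $q\to\infty$ unless stated otherwise, and $C$ denotes a constant which may depend on $K,m,N$ and may change from line to line. For $j\in[m]$, let
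\[
a_j=\frac{j}{60m},\qquad D_j=60m(4m-2j),\qquad \ell_j=10m^2-4mj+j^2,\qquad \beta_j=\frac{10m^2-j^2}{D_j}.
\]
Then $a_j\le\frac1{60}$ and $\frac3{80}\le\beta_j\le\frac1{12}$. These numbers are chosen so that, for all $j,k\in[m]$,
\begin{equation}\label{eq:key}
D_j(\beta_j-a_k)=\ell_k-(j-k)^2.
\end{equation}

\paragraph{The tree $X$.} Let $\cT$ be the tree, properly coloured by $[m]$, in which every vertex has exactly $N$ neighbours of each colour other than its own. Its vertices are called \emph{hubs}. Subdivide every edge of $\cT$ once, call the new vertices \emph{links}, and denote the resulting tree by $X_0$. For a hub $x$ of colour $k$ let $a(x)=a_k$ and $r(x)=q^{-a_k}$. For a link $x$ let $a(x)=0$ and $r(x)=w$. In both cases $r(x)\le q^{-a(x)}$. We obtain $X$ from $X_0$ as follows.
\begin{itemize}
\item Each edge between a hub of colour $k$ and a link is replaced by a path of length $\ell_k$, called a \emph{corridor of colour $k$}.
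\item To each $x\in V(X_0)$ we attach $2\lceil r(x)q^3\rceil$ leaves.
\end{itemize}

\paragraph{The tree $Y$.} Let $Y_0$ be the tree, properly coloured by $[m]$, in which every vertex has exactly one neighbour of each colour other than its own. We obtain $Y$ by making each vertex of $Y_0$ of colour $j$ the root of a complete $b_j$-ary tree of depth $D_j$, where $b_j=\lceil32q^{\beta_j}/w\rceil$. We call this finite tree a \emph{key of colour $j$}. Every vertex of $Y$ lies in exactly one key.

\medskip
The tree $Y_0$ is the universal cover of the complete graph on $[m]$, and $\cT$ is the universal cover of the same graph with every edge replaced by $N$ parallel edges. The modifications depend only on the colours. Hence a non-abelian free group acts freely, with finitely many orbits, on each of $X$ and $Y$. In particular both trees are quasi-transitive and have nonamenable automorphism groups.

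Let $G=X\bx Y$ and $G_0=X_0\bx Y_0$. The vertices of $G_0$, which are also vertices of $G$, are called \emph{nodes}. We single out two kinds of edges of $G_0$.
\begin{itemize}
\item A \emph{gate} joins $(x,y)$ to $(x',y)$, where $x$ is a hub of the same colour as $y$, and $x'$ is a link adjacent to $x$.
\item A \emph{rail} joins $(x,y)$ to $(x,y')$, where $x$ is a link and $yy'\in E(Y_0)$.
\end{itemize}

\subsection{Gates and rails}\label{s:lower}
We begin by showing that gates and rails can already be used at $p=1/q$.

\begin{lemma}\label{l:gate}
Let $q$ be large enough and let $p=1/q$. Then $\tau_p(u,v)\ge w$ for every rail $uv$, and $\tau_p(u,v)\ge1/2$ for every gate $uv$.
\end{lemma}
\begin{proof}
Let $x\in V(X_0)$ and $zz'\in E(Y)$. Each leaf $f$ attached to $x$ gives a path $(x,z),(f,z),(f,z'),(x,z')$, which we call a \emph{bridge}. The ends of a rail are joined by at least $2wq^3$ edge-disjoint bridges, so they are connected with probability at least $1-e^{-2w}\ge w$.

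Now consider a gate between $(x,y)$ and $(x',y)$, where the hub $x$ and the vertex $y$ have colour $j$. Split the leaves at $x$ into two equal classes, numbered $0$ and $1$, and do the same at $x'$. Let $z$ be a vertex at depth $h<D_j$ in the key rooted at $y$. Call a child $z'$ of $z$ \emph{good} if, both at $x$ and at $x'$, the edge $zz'$ has an open bridge through a leaf of class $h\bmod2$. Set $\nu=q^{\beta_j-a_j}$, and call $z$ \emph{fertile} if it has at least $3\nu/2$ good children.

With probability $1-o(1)$, at least $r(x)q^2/2$ leaves $f$ of class $h\bmod 2$ at $x$ have the edge $(x,z)(f,z)$ open, and the analogous statement holds at $x'$. Condition on such an outcome of these edges. The children of $z$ are then good independently, each with probability at least
\[
\left(1-e^{-r(x)/2}\right)\left(1-e^{-r(x')/2}\right)\ge\frac{wq^{-a_j}}{16}.
\]
The conditional expected number of good children is thus at least $2\nu$, and $\nu\to\infty$. So $z$ is fertile with probability $1-o(1)$.

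Since the classes alternate with the depth, the sets of good children of different vertices depend on disjoint sets of edges. Starting from $y$, follow good children one level at a time. By Markov's inequality, at each level with probability $1-o(1)$ at least two thirds of the vertices reached are fertile. As $D_j$ does not depend on $q$, with probability $1-o(1)$ we reach at least $\nu^{D_j}$ vertices at depth $D_j$, and $\nu^{D_j}=q^{\ell_j}$ by \eqref{eq:key}.

For each such vertex $z$, there are open paths from $(x,y)$ to $(x,z)$ and from $(x',y)$ to $(x',z)$. The copy of the corridor which joins $(x,z)$ to $(x',z)$ is open with probability $q^{-\ell_j}$, independently for different $z$ and independently of the bridges. Hence the ends of the gate are connected with probability at least $1-e^{-1}-o(1)\ge1/2$.
\end{proof}

\begin{lemma}\label{l:p22}
If $q$ is large enough, then $\pl(G)\le1/q$.
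\end{lemma}
\begin{proof}
Let $p=1/q$ and let $u=(x_0,y_0)$ be a node, where $x_0$ is a hub of the same colour as $y_0$. For every path $x_0,\ldots,x_n$ in $\cT$ there is a walk $y_0,\ldots,y_n$ in $Y_0$ with the same sequence of colours. One can go from $(x_i,y_i)$ to $(x_{i+1},y_{i+1})$ by a gate, a rail and another gate. By Lemma \ref{l:gate} and the Harris inequality, $\tau_p(u,(x_n,y_n))\ge(w/4)^n$. There are at least $(mN/2)^n$ choices of $x_n$, and so
\[
\sum_v\tau_p(u,v)^2\ge\left(\frac{mNw^2}{32}\right)^n=2^n
\]
for every $n$. By \eqref{eq:bubble}, $T_p$ is unbounded.
\end{proof}

\subsection{Other connections between nodes are rare}\label{s:nodes}
For the rest of Section \ref{s:gap}, let $p=K/q$. For distinct nodes $u$ and $v$, let $\kappa(u,v)$ be the probability that $G_p$ contains a path from $u$ to $v$ with no node in its interior.

\begin{lemma}\label{l:kappa}
Let $\eta>0$. If $q$ is large enough, then $\kappa(u,v)\le W$ for every rail $uv$, and
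$\kappa(u,v)\le\eta^{d_{G_0}(u,v)}$ for every pair of distinct nodes $u,v$ which is neither a gate nor a rail.
\end{lemma}
\begin{proof}
Fix distinct nodes $u,v$ which do not form a gate. Give a path with $n$ edges the weight $p^n$. It suffices to bound the total weight of the paths from $u$ to $v$ with no interior node.

\smallskip\noindent\emph{Step 1: cutting a path into hops.}
A \emph{layer} is a set $\{x\}\times V(Y)$ with $x\in V(X_0)$. Cut the path at every vertex that lies in a layer, and call the pieces \emph{hops}. A hop from $(x,z)$ to $(x',z')$ has \emph{span} $d=d_Y(z,z')$. It is either a single edge in a layer, or the first coordinates of its interior vertices all lie in one component of $X-V(X_0)$, that is, in a leaf or in the interior of a corridor. We call the hop a \emph{slide} if $x'=x$ and $d=1$, a \emph{jump} if $x'=x$ and $d\ge2$, and a \emph{crossing} if $x'\ne x$. In the last case $x$ and $x'$ are the two ends of a corridor.

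Choose $\Delta=O(q^{1/12})$ which is at least $mN$, and at least the degree in $G$ of every vertex whose first coordinate is interior to a corridor. If $x'=x$, the total weight of all hops with given endpoints is at most
\[
p\mathbf 1_{d=1}+2\lceil r(x)q^3\rceil p^{d+2}+\sum_{n\ge d+2}(\Delta p)^n.
\]
A crossing of a corridor of colour $k$ has $\ell_k+e$ edges for some $e\ge d$. It is specified by marking the $\ell_k$ steps at which it reaches a new vertex of the corridor, and describing the remaining $e$ steps. This can be done in at most $\binom{\ell_k+e}{e}\Delta^e\le((\ell_k+1)\Delta)^e$ ways. Therefore, for large $q$, the total weight of all hops with given endpoints is at most
\begin{equation}\label{eq:hops}
\begin{cases}
3K^3r(x)&\text{for a slide},\\
q^{-d/3}&\text{for a jump},\\
Cq^{-\ell_k-d/3}&\text{for a crossing of a corridor of colour }k.
\end{cases}
\end{equation}

The \emph{skeleton} of a path is the sequence $(x_0,z_0),\ldots,(x_s,z_s)$ of its vertices that lie in layers. These are distinct, and only the first and the last are nodes. We bound $\kappa(u,v)$ by summing, over all skeletons, the product of the bounds \eqref{eq:hops}.

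A slide along an edge of $Y_0$ joins two nodes, and so it makes up the whole skeleton. Such a \emph{trivial} skeleton exists only if $d_{G_0}(u,v)=1$. It contributes at most $3K^3w$ if $uv$ is a rail, and $o(1)$ otherwise. From now on we consider only non-trivial skeletons, in which every slide is along an edge of a key.

\smallskip\noindent\emph{Step 2: grouping skeletons by shape.}
Suppose that a skeleton has $c$ crossings and $S$ slides, and that its jumps and crossings have total span $J$. Its \emph{size} is $n=c+S+J$, and $n\ge d_{G_0}(u,v)$. Joining consecutive $z_i$ by geodesics gives a walk of length $S+J$ in $Y$, which starts and ends in $Y_0$. The \emph{shape} of the skeleton records the sequence $x_0,\ldots,x_s$, the spans of the hops and, for each step of this walk, whether it goes down a key, up a key, or along $Y_0$ to a given colour. For fixed $u$ there are at most $C^n$ shapes of size $n$.

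The shape determines the key and the depth of the walk at all times. To recover the skeleton, it remains to choose one of $b_j$ children at each downward step in a key of colour $j$. In each key there are as many downward steps as upward steps, so we may instead charge a factor of $\sqrt{b_j}\le Cq^{\beta_j/2}$ to every step in such a key. Define the \emph{gain} of a slide in the layer of $x$, along a key of colour $j$, to be $\beta_j/2-a(x)$. Every gain lies in $[\frac1{480},\frac1{24}]$. By \eqref{eq:hops}, the skeletons of a given shape contribute at most $C^nq^{-\Phi}$ in total, where
\begin{equation}\label{eq:phi}
\Phi=\sum_{\text{crossings}}\ell_k+\left(\frac13-\frac1{24}\right)J-\sum_{\text{slides}}\text{gain}
\end{equation}
depends only on the shape.

\smallskip\noindent\emph{Step 3: bounding the total gain.}
For $x\in V(X_0)$ and a vertex $z$ at depth $h$ in a key of colour $j$, let $g(x,z)=h(\beta_j/2-a(x))$. This function vanishes on nodes, and changes by at most $\frac1{24}$ when $z$ moves along an edge of $Y$. Let $D=\max_jD_j$.

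The crossings divide the skeleton into $c+1$ \emph{visits}, each contained in one layer and possibly consisting of one vertex. Consider a visit from $(x,z)$ to $(x,z')$ whose jumps have total span $J'$. Its vertices are distinct, so no edge of $Y$ is used by two of its slides. An edge outside the geodesic from $z$ to $z'$ is traversed an even number of times during the visit, so if it is used by a slide, then it is also traversed by a jump. Thus at most $J'$ slides lie outside the geodesic. The key edges on the geodesic lie on the paths from $z$ and from $z'$ to their roots. Hence the visit has at most $2D+J'$ slides, and their total gain is at most
\begin{equation}\label{eq:visit}
g(x,z)+g(x,z')+\frac{J'}{24}.
\end{equation}
Suppose that the visit is neither the first nor the last, and has no jumps. It contains no node, so it stays in one key and avoids the root. The paths from $z$ and $z'$ to the root then end in the same edge, which is not on the geodesic, and so we may subtract $\frac2{480}$ from \eqref{eq:visit}. At least $c-1-J$ visits are of this kind.

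Next, consider a crossing from $(x,z)$ to $(x',z')$, of span $d$, through a corridor of colour $k$. Let $j$ be the colour of the key containing $z$. Since $a(x)+a(x')=a_k$, identity \eqref{eq:key} gives
\begin{equation}\label{eq:cross}
g(x,z)+g(x',z')\le g(x,z)+g(x',z)+\frac d{24}\le\ell_k-(j-k)^2+\frac d{24}.
\end{equation}
Every endpoint of a visit is one of $u,v$ or an endpoint of a crossing. Summing \eqref{eq:visit} over the visits, and then using \eqref{eq:cross} and \eqref{eq:phi}, we obtain
\begin{equation}\label{eq:philow}
\Phi\ge\frac J4+\frac{c-1-J}{240}+\sum_{\text{crossings}}(j-k)^2\ge\frac{c+J-1}{240}+\sum_{\text{crossings}}(j-k)^2.
\end{equation}
We also obtain $S\le2D(c+1)+J$.

\smallskip\noindent\emph{Step 4: summing over shapes.}
Slides within keys cannot join two distinct nodes, so $c+J\ge1$, and hence $n\le(4D+2)(c+J)$. If $c+J\ge2$, then $\Phi\ge(c+J)/480$ by \eqref{eq:philow}. If $c+J=1$, then $c=1$ and $J=0$, because jumps have span at least two. In this case the walk in $Y$ stays in one key, so $u=(x,y)$ and $v=(x',y)$ for some edge $xx'$ of $X_0$. As $uv$ is not a gate, the only crossing has $j\ne k$, and $\Phi\ge1$.

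In all cases $\Phi\ge\delta n$, where $\delta=1/(480(4D+2))$ does not depend on $q$. For large $q$, the non-trivial skeletons therefore contribute at most
\[
\sum_{n\ge d_{G_0}(u,v)}\left(Cq^{-\delta}\right)^n\le\left(2Cq^{-\delta}\right)^{d_{G_0}(u,v)}.
\]
Adding the contribution of the trivial skeleton proves the lemma.
\end{proof}

\subsection{Counting walks}\label{s:count}
An \emph{admissible walk} is a walk in $G_0$ with some steps marked as \emph{faulty}, such that the other steps use pairwise distinct edges, all of which are gates or rails. Given $\eta>0$, its \emph{weight} is the product of a factor $\eta$ for each faulty step, $W$ for each non-faulty rail, and $1$ for each non-faulty gate. Nothing in this subsection depends on $q$.

\begin{lemma}\label{l:count}
If $N$ is large enough in terms of $K$ and $m$, then there exists $\eta>0$ for which the following holds. Let $x,x'$ be hubs at distance $d\ge1$ in $\cT$, and let $y\in V(Y_0)$. Then the admissible walks from $(x,y)$ to $(x',y)$ have total weight at most $2^{1-d}$.
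\end{lemma}
\begin{proof}
Call a step which changes the second coordinate a \emph{$Y$-step}. Cut the walk whenever its first coordinate is a hub. The resulting \emph{segments} are of three kinds.
\begin{itemize}
\item A \emph{pause} is a single $Y$-step at a hub. It is necessarily faulty.
\item A \emph{move} goes from a hub to a link, takes $s\ge0$ $Y$-steps, and goes on to the other hub adjacent to that link.
\item A \emph{return} does the same, but ends at the hub where it started.
\end{itemize}
A segment with no faulty step begins and ends with a gate, so at both of its ends the two coordinates have the same colour. Its $Y$-steps use distinct edges, and so they form a path in $Y_0$. Thus a move with no faulty step has $s\ge1$. A return with no faulty step has $s\ge3$, since $s=0$ would repeat a gate, and distinct vertices of $Y_0$ of the same colour are at distance at least three. Call a segment \emph{regular} if it is a move with $s=1$ and no faulty step, and \emph{irregular} otherwise. A regular segment traverses one edge of $\cT$ and one edge of $Y_0$, and these have the same unordered pair of colours.

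The moves form a walk in $\cT$ from $x$ to $x'$, and the $Y$-steps form a closed walk in $Y_0$. Call a move \emph{outward} if it increases the distance to $x'$, and a $Y$-step \emph{outward} if it increases the distance to $y$. The \emph{pattern} of an admissible walk lists, for each segment in turn, its kind, its length, which steps are faulty, and which moves and $Y$-steps are outward. Fix a pattern of some admissible walk. Suppose that it has $M$ moves, $B$ returns and $R$ regular segments, and let $I$ be the number of irregular moves plus the number of $Y$-steps in irregular segments. We claim that at most
\begin{equation}\label{eq:pattern}
(mN)^B\,N^{M/2}\,m^{R/4+2I}
\end{equation}
admissible walks have this pattern.

Match each outward move with the first later move which restores the previous distance to $x'$, and match the $Y$-steps in the same way. Both matchings are determined by the pattern. Since $\cT$ and $Y_0$ are trees, matched moves traverse the same edge, and so do matched $Y$-steps. All the $Y$-steps, and all but $d$ of the moves, are matched. In particular there are $(M-d)/2$ outward moves.

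Form a multigraph on the regular segments, with one edge for each matched pair of their moves and one for each matched pair of their $Y$-steps. Its components are paths and even cycles, and all the segments in a component have the same pair of colours. There is no cycle of length two, as its two segments would use the same rail. So at most $R/4$ components are cycles. Each of the other components contains a segment whose move is unmatched, or whose move or $Y$-step is matched into an irregular segment. There are therefore at most $R/4+I+d$ components.

Now build the walk from its beginning. A return has at most $mN$ choices of link. In an irregular segment, each $Y$-step has at most $m$ choices, and an outward move has at most $mN$. For the first regular segment of each component, there are at most $m$ choices for the colour of the next hub. For every later segment of that component, this colour is determined by the current colour and the pair of colours of the component. Given this colour, the $Y$-step is determined, and an outward move has at most $N$ choices. Moves which are not outward are always determined. Altogether there are at most
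\[
(mN)^B\,N^{(M-d)/2}\,m^{I}\,m^{R/4+I+d}
\]
walks, which proves \eqref{eq:pattern} because $N\ge m^2$.

Both \eqref{eq:pattern} and the weight are products over segments, and there are at least $d$ segments. The total weight is thus at most $\sum_{n\ge d}\zeta^n$, where $\zeta$ is the sum of the corresponding factors over all possible entries of a pattern. Allowing a factor of two for the direction of each move and each $Y$-step, we find that $\zeta\le\zeta_1+\zeta_2+\zeta_3$, where
\begin{align*}
\zeta_1&=4m^{1/4}\sqrt N\,W,\\
\zeta_2&=2m^2\sqrt N\sum_{s\ge2}(2m^2W)^s+mN\sum_{s\ge3}(2m^2W)^s,\\
\zeta_3&=2m^2\eta+\left(2m^2\sqrt N+mN\right)\sum_{s\ge0}\left[(1+\eta)^2\left(2m^2(W+\eta)\right)^s-(2m^2W)^s\right].
\end{align*}
These account, respectively, for the regular segments, the irregular segments with no faulty step, and the segments with a faulty step.

Recall that $W=32K^3/\sqrt{mN}$. By the choice of $m$, we have $\zeta_1=128K^3m^{-1/4}\le1/4$. For fixed $K$ and $m$, we have $\zeta_2=O(N^{-1/2})$ as $N\to\infty$, so we may take $N$ with $\zeta_2\le1/8$ and $2m^2W\le1/2$. With $N$ fixed, $\zeta_3\to0$ as $\eta\to0$, so we may take $\eta$ with $\zeta_3\le1/8$. Then $\zeta\le1/2$, as required.
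\end{proof}

\subsection{Proof of Theorem \ref{th:gap}}\label{s:proof}
\begin{proof}[Proof of Theorem \ref{th:gap}]
Choose $N$ and $\eta$ as in Lemma \ref{l:count}. Then choose $q>K$ so large that Lemma \ref{l:p22} holds, and Lemma \ref{l:kappa} holds with $\eta/2$ in place of $\eta$. Let $p=K/q$, and consider nodes $u=(x,y)$ and $v=(x',y)$, where $x,x'$ are hubs at distance $d\ge1$ in $\cT$.

An open path from $u$ to $v$ is divided by its nodes into edge-disjoint paths with no interior nodes. By the BK inequality,
\[
\tau_p(u,v)\le\sum\ \prod_{i=1}^n\kappa(u_{i-1},u_i),
\]
where the sum is over all $n$ and all sequences $u=u_0,u_1,\ldots,u_n=v$ of distinct nodes. We bound $\kappa$ by $1$ on gates, and by Lemma \ref{l:kappa} on all other pairs.

Given such a sequence, replace each pair $u_{i-1}u_i$ which is neither a gate nor a rail by a fixed geodesic of $G_0$, and mark the steps of that geodesic as faulty. The result is an admissible walk. A walk with $f$ faulty steps arises from at most $2^f$ sequences, and each of them contributes at most $2^{-f}$ times its weight. By Lemma \ref{l:count}, $\tau_p(u,v)\le2^{1-d}$.

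Since $d$ is arbitrary, $\inf_{u,v}\tau_p(u,v)=0$. Theorem \ref{th:lro} and Lemma \ref{l:p22} now give $p_u(G)\ge K/q\ge K\cdot\pl(G)$.
\end{proof}

\section{High-dimensional products}\label{s:high}
By \eqref{eq:basic}, we only need an upper bound on $p_u$. We use most of the coordinates to find a finite subgraph $F$, and a set of vertices in it, within which clusters have large expected size. We then use a small proportion of the coordinates to keep the growing clusters in disjoint projections, as in \cite{DEKK}. This gives an infinite cluster in an amenable subgraph $F\bx\Z^{2r}$. Finally, the infinite clusters in parallel copies of this subgraph come close to one another infinitely often, which forces uniqueness; compare \cite{GN,S}.

Throughout this section the family $\cG$ is fixed, $\Delta$ is the largest degree of a graph in $\cG$, and $0<\epsilon<1/10$.

\begin{lemma}\label{l:local}
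For every $\mu\ge1$ there exists an integer $L$ such that the following holds for all large enough $s$. Let $H$ be a product of $s$ graphs from $\cG$, and suppose that $1+3\epsilon\le p\lambda(H)\le2$. Then $H$ has a finite connected subgraph $F$ with a non-empty set $U\subseteq V(F)$ such that, for every $u\in U$,
\[
\E\left[\min\{|C_u(F_p)\cap U|,L\}\right]\ge\mu.
\]
\end{lemma}
\begin{proof}
For each $\Gamma\in\cG$, take a ball $B_\Gamma$ whose largest eigenvalue is at least $(1-\epsilon)\lambda(\Gamma)$, and let $\psi_\Gamma$ be the corresponding positive unit eigenvector. Let $b=\sum_\Gamma|V(B_\Gamma)|$, and fix an even integer $k$ with $(1+\epsilon)^k(k+1)^{-b}\ge3\mu$.

Let $s_\Gamma$ be the number of factors of $H$ equal to $\Gamma$. Fix the values of all coordinates whose factor has $s_\Gamma<\sqrt s$, and restrict every other coordinate to the corresponding ball. This defines $F$. Let $B$ be the disjoint union of the balls $B_\Gamma$ with $s_\Gamma\ge\sqrt s$, and set $\varphi(x)=\sqrt{s_\Gamma}\,\psi_\Gamma(x)$ for $x\in V(B_\Gamma)$. Summing over the directed edges of $B$, let
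\[
Q=\sum_{(x,x')}\varphi(x)\varphi(x')\ge(1-\epsilon-o(1))\lambda(H).
\]
Thus $pQ\ge1+\epsilon$ for large $s$. Choose integers $n_x$ with $|n_x-\varphi(x)^2|\le1$ which sum to $s_\Gamma$ on each $B_\Gamma$, and note that they all tend to infinity with $s$. Let $U$ consist of the vertices of $F$ in which each $x\in V(B)$ appears in exactly $n_x$ coordinates.

Fix $u\in U$. Call a sequence of directed edges $(x_1,x_1'),\ldots,(x_k,x_k')$ of $B$ \emph{balanced} if its tails and its heads form the same multiset. Given a balanced sequence, choose $k$ distinct coordinates in which $u$ takes the values $x_1,\ldots,x_k$, and change these values in turn to $x_1',\ldots,x_k'$. This gives a path in $F$ from $u$ to a vertex of $U$. The number of choices is
\[
(1+o(1))\prod_{i=1}^k\varphi(x_i)^2=(1+o(1))\prod_{i=1}^k\varphi(x_i)\varphi(x_i').
\]
In total we obtain $(1+o(1))Q^k\pi$ distinct paths. Here $\pi$ is the probability that $k$ independent directed edges, each equal to $(x,x')$ with probability $\varphi(x)\varphi(x')/Q$, form a balanced sequence. Equivalently, $\pi$ is the probability that the vectors $\mathbf 1_{x_i'}-\mathbf 1_{x_i}$ sum to zero. The sum $\sigma$ of the first $k/2$ of these vectors has a symmetric distribution and takes at most $(k+1)^b$ values. By the Cauchy--Schwarz inequality, $\pi=\sum_\xi\mathbb P[\sigma=\xi]^2\ge(k+1)^{-b}$.

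Let $Z$ be the number of vertices at which at least one open path from our collection ends. At most $k!$ of the paths end at any given vertex, and any two of them together use at least $k+1$ edges. By inclusion--exclusion, for large $s$,
\[
\E[Z]\ge(1-k!\,p)(1+o(1))(pQ)^k\pi\ge2\mu.
\]
Moreover, $Z$ is stochastically dominated by the total size of the generations up to $k$ of a Galton--Watson tree with offspring distribution $\mathrm{Bin}(s\Delta,p)$. Since $\lambda(H)\ge2s$, we have $s\Delta p\le\Delta$, and so $\E[Z^2]\le L$ for some integer $L=L(k,\Delta)$. Then $\E[\min\{Z,L\}]\ge\E[Z]-\E[Z^2]/L\ge\mu$.
\end{proof}

\begin{lemma}\label{l:infinite}
Let $L\ge1$ and $r\ge40L^2$ be integers, and let $0<p\le1/r$. Let $F$ be a finite graph and let $U\subseteq V(F)$ be non-empty. Suppose that $\E[\min\{|C_u(F_p)\cap U|,L\}]\ge8/(rp)$ for every $u\in U$. Then $(F\bx\Z^{2r})_p$ has an infinite cluster with positive probability.
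\end{lemma}
\begin{proof}
Let $M=20L^2$, and let $e_1,\ldots,e_{2r}$ be the standard basis. For $(a,b)\in\mathbb N^2$, let $\Lambda_{a,b}$ be the set of $z\in\mathbb N^{2r}$ whose first $r$ coordinates sum to $a+1$ and whose last $r$ coordinates sum to $b$. A \emph{seed} at $(a,b)$ is a set of $M$ vertices $(u_i,z_i)$, with $u_i\in U$ and with distinct $z_i\in\Lambda_{a,b}$.

Suppose that we are given a seed at $(a,b)$. The projections $F\times\{z_i\}$ are pairwise disjoint. In each of them, reveal the cluster of $(u_i,z_i)$, and select as many of its vertices in $U\times\{z_i\}$ as possible, up to a maximum of $L$. Let $Z_i$ be the number selected.

Call $h\in[r]$ \emph{private} for $i$ if $z_i+e_h\ne z_j+e_{h'}$ for all $j\ne i$ and $h'\in[r]$. Each $j$ excludes at most one value of $h$, so at least $r-M\ge r/2$ values are private. Let $Y_i$ be the number of private $h$ for which an open edge leaves one of the $Z_i$ selected vertices in direction $e_h$. The variables $Y_i$ are independent. As $pL\le1$,
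\[
\E[Y_i]\ge\frac r2\,\E\left[1-(1-p)^{Z_i}\right]\ge\frac{rp}4\,\E[Z_i]\ge2.
\]
Also, $Y_i$ is dominated by $\mathrm{Bin}(rL,p)$, so $\E[Y_i^2]\le2L^2$. By Chebyshev's inequality, $\sum_iY_i\ge M$ with probability at least $1-2L^2/M=9/10$. On this event we find a seed at $(a+1,b)$, each vertex of which is joined by an open path to the given seed. The last $r$ directions give a seed at $(a,b+1)$ in the same way. Say that $(a,b)$ \emph{succeeds} if both seeds are found.

Start with any seed at $(0,0)$. Process the points of $\mathbb N^2$ in increasing order of $a+b$, using one seed at each point that has received any. The edges examined at $(a,b)$ lie inside $F\times\Lambda_{a,b}$, or leave this set in a positive direction. Different points therefore use disjoint sets of edges, and each processed point succeeds with conditional probability at least $4/5$. By Theorem \ref{th:oriented}, with positive probability infinitely many points succeed. One of the $M$ vertices of the first seed then lies in an infinite cluster.
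\end{proof}

\begin{proof}[Proof of Theorem \ref{th:high}]
Let $p=(1+5\epsilon)/\lambda$. By \eqref{eq:basic} and Theorem \ref{th:lro}, it suffices to show that $\inf_{u,v}\tau_p(u,v)>0$ for all large $t$. Let $r=\lfloor\epsilon t/(2\Delta)\rfloor$. Since $2t\le\lambda\le\Delta t$, we have $\epsilon/(3\Delta^2)\le rp\le1$ for large $t$.

Fix $i\in[t]$, and write $G=G'\bx G^{(i)}$. Set aside $2r$ factors of $G'$, and choose a two-way infinite path in each. The product $H$ of the remaining factors of $G'$ satisfies $\lambda(H)\ge\lambda-(2r+1)\Delta\ge(1-\epsilon)\lambda$, and so $1+3\epsilon\le p\lambda(H)\le2$. Apply Lemma \ref{l:local} to $H$ with $\mu=24\Delta^2/\epsilon$, and then apply Lemma \ref{l:infinite}. We obtain a subgraph $P=F\bx\Z^{2r}$ of $G'$, and a vertex $o$ which lies in an infinite cluster of $P_p$ with some probability $\theta>0$. By Theorem \ref{th:unique} and ergodicity, $P_p$ almost surely has exactly one infinite cluster.

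Let $h,h'$ be distinct vertices of $G^{(i)}$. The configurations on $P\times\{h\}$ and $P\times\{h'\}$ are independent. By ergodicity under translations of $\Z^{2r}$, almost surely there are infinitely many $v\in V(P)$ for which both $(v,h)$ and $(v,h')$ lie in the infinite clusters of their respective copies of $P$. Fix a path from $h$ to $h'$ in $G^{(i)}$. Its copies at these vertices $v$ are pairwise disjoint, and use no edge of either copy of $P$. Almost surely one of them is open, and hence
\[
\tau_p((o,h),(o,h'))\ge\theta^2.
\]

As $G'$ is quasi-transitive, there is an $R$ such that every vertex of $G'$ is within distance $R$ of an image of $o$ under an automorphism. By the Harris inequality, any two vertices of $G$ which differ only in the $i$-th coordinate are connected with probability at least $c_i=p^{2R}\theta^2$. This holds for each $i\in[t]$. Changing one coordinate at a time and using the Harris inequality once more, we conclude that $\inf_{u,v}\tau_p(u,v)\ge\prod_{i=1}^tc_i>0$.
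\end{proof}

\section{Discussion and open questions}\label{s:disc}
For products of infinite quasi-transitive graphs, the $L^2$ boundedness threshold locates the uniqueness threshold asymptotically when there are many factors, but may miss it by an arbitrarily large factor when there are two.

The proof of Theorem \ref{th:gap} has two separate parts. Lemma \ref{l:count} shows that the thresholds differ when motion in the two factors is tied together by many colours. Lemmas \ref{l:gate} and \ref{l:kappa} show that an unweighted Cartesian product can tie them together in this way. The second part uses vertices of very different degrees, and so our argument does not cover vertex-transitive factors.

\begin{question}
Are there infinite vertex-transitive graphs $X$ and $Y$ with $\pl(X\bx Y)<p_u(X\bx Y)$?
\end{question}

Even if such graphs exist, transitivity might keep the ratio bounded. By \eqref{eq:basic} and Theorem \ref{th:gap}, the following inequality fails for quasi-transitive graphs.

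\begin{question}
Is there an absolute constant $C$ such that $p_u(X\bx Y)\le C/(\lambda(X)+\lambda(Y))$ for all infinite, connected, locally finite, vertex-transitive graphs $X$ and $Y$?
\end{question}

Finally, Theorem \ref{th:high} leaves open whether the gap closes completely in some finite dimension.

\begin{question}
Let $X$ be an infinite, connected, locally finite, quasi-transitive graph. Does the $t$-th Cartesian power of $X$ satisfy $p_u=\pl$ for all large enough $t$?
\end{question}

\end{document}
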